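# A stable doubly-heavy dibaryon in a quark model with flavor symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four light quarks and two heavy quarks can be bound by color-additive confinement and one-gluon exchange alone. In the flavor SU(3) limit of the AL1 potential, with no parameter refitted, an explicit antisymmetric wave function puts the flavor-triplet $J^P=1^+$ state $(qqqqbb)$ below 11170 MeV. The published baryon masses of the model give a lowest threshold of about 11190 MeV. The same wave function binds the pentaquark $(qqqq\bar Q)$ in the static limit, and it follows that $(qqqqQQ)$ is stable for all sufficiently heavy $Q$.

## I. Introduction

The tetraquark $(QQ\bar q\bar q)$ is the standard example of a multiquark that is stable in potential models. It is natural to ask whether it has a counterpart with baryon number two.

Vijande, Valcarce, Richard and Sorba [1] studied $(qqqqQQ')$ in the SU(3)$_F$ limit, with a color-additive Coulomb, linear and spin-spin potential. They reported results mainly for $J^P=0^+$ and found no bound state, even for very heavy quarks. They attributed this to a conflict between the chromoelectric (CE) and chromomagnetic (CM) forces. Since a compact $QQ'$ pair acts as an antiquark [2], they also inferred that the pentaquark of Gignoux, Silvestre-Brac and Richard [3] and of Lipkin [4] seems to be unbound in such models.

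Later calculations used the AL1 potential [5], which has the same structure, and were also negative.

- No binding was found for $(bbbccc)$ [6].
- None was found for $(uuds\bar Q)$ at the physical strange mass. For $Q=b$, the CM force had to be roughly tripled to obtain it [7].
- A recent neural-network study places the compact nonstrange $(qqqq\bar Q)$ states at least 260 MeV above threshold [8].

Doubly-heavy dibaryons have also been surveyed with CM mass formulas, which omit the spatial dynamics [9]. Bound states have been reported in models with meson exchange or color screening [10,11].

We show here that these additional forces are not needed. We work in the SU(3)$_F$ limit, as in Ref. [1]. We use the AL1 parameters, because an effect of 20 MeV requires thresholds that have been computed by several independent methods. To our knowledge, this is the first doubly-heavy dibaryon shown to lie below the converged thresholds of a model of this class.

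Several ingredients are known. The flavor triplet is that of Refs. [3,4]. Antisymmetrized two-cluster states come from the quark cluster model [12], and dynamical studies of the pentaquark go back to Ref. [13]. Its description by two scalar diquarks in an $S$ wave is due to Stewart, Wessling and Wise [14]. The new step is to combine these configurations with enough internal correlation to pass below the true threshold.

Section II gives the model and the color, flavor and spin algebra. Section III describes the variational calculation. The results are in Sec. IV, and their scope is discussed in Sec. V.

## II. The model

The Hamiltonian is the sum of the quark masses, the nonrelativistic kinetic energy and

$$
V=\sum_{i<j}g_{ij}\left[v(r_{ij})-\Lambda+\frac{2\pi\kappa'}{3m_im_j}\,\frac{e^{-r_{ij}^2/r_0^2}}{\pi^{3/2}r_0^3}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\right],\tag{1}
$$

where

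$$
g_{ij}=-\tfrac3{16}\tilde\lambda_i\cdot\tilde\lambda_j,\qquad v(r)=\lambda r-\frac\kappa r,\qquad r_0=1.6553\left(\frac{2m_im_j}{m_i+m_j}\right)^{-0.2204}.
$$

In powers of GeV, $\kappa=0.5069$, $\kappa'=1.8609$, $\lambda=0.1653$ and $\Lambda=0.8321$ [5]. The three light flavors have mass $m=0.315$, and the $b$ quark has $M=5.227$. As in Ref. [7], no three-body term is added.

The dissociation channels are $(qqq)+(qbb)$ and $(qqb)+(qqb)$. The masses of the relevant baryons in this model are known:

- $M_N=996$ MeV. This is the $B_sp$ threshold of Ref. [7], 6357 MeV, less the AL1 mass of $B_s$, 5361 MeV. Faddeev, Gaussian-expansion and Monte Carlo calculations [15,16] agree with it to a few MeV, once their constant three-body shift of $-64.6$ MeV is removed.
- $M_{\Xi_{bb}}=10194$ MeV from the Faddeev equations [15], and 10197 MeV variationally [17].
- $M_{\Lambda_b}=5643$ MeV [18].

The lowest threshold is thus $N\Xi_{bb}$, at 11190 MeV. To allow for the errors of these calculations, we use only

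$$
M_N\ge 993,\qquad M_{\Xi_{bb}}\ge10192,\qquad M_{\Lambda_b}\ge5620\quad\text{(MeV)}.\tag{2}
$$

This is the only numerical input taken from earlier few-body work. As usual, a state is called stable if it lies below every two-hadron threshold.

### The heavy pair

We put the heavy quarks in color $\bar3$, with total spin $\boldsymbol S$ equal to 1, and in an $S$ wave $\varphi(R)$. This state is antisymmetric. The positions $\boldsymbol r_1,\dots,\boldsymbol r_4$ of the light quarks are measured from the midpoint of the pair. The internal kinetic energy is then

$$
\frac{\boldsymbol p_R^2}{M}+\sum_{i=1}^4\frac{\boldsymbol p_i^2}{2m}+\frac{(\sum_i\boldsymbol p_i)^2}{4M}.\tag{3}
$$

In expectation values, each heavy quark carries half the color charge of the pair, and $\boldsymbol\sigma_Q$ can be replaced by $\boldsymbol S$. Light quark $i$ therefore interacts with the pair at distance $|\boldsymbol r_i-\boldsymbol R/2|$, with spin operator $\boldsymbol\sigma_i\cdot\boldsymbol S$. Overall color neutrality fixes the strength of this interaction:

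$$
g_i=1-\sum_{j\le4,\ j\ne i}g_{ij}.\tag{4}
$$

### The light quarks

The light quarks form a triplet of color and a triplet of flavor. Each carries the representation $[211]$ of $S_4$, which we realize on the vectors of $\mathbb R^4$ with zero sum. A permutation acts by permuting the components and multiplying by its signature.

We use two color-flavor-spin states:

$$
\xi=\frac{(1,1,1,-3)}{\sqrt{12}}\otimes\frac{(1,1,-2,0)}{\sqrt6}\otimes\sqrt{\tfrac23}\left(1-\tfrac12\boldsymbol\sigma_4\cdot\boldsymbol S\right)\chi,
$$

$$
\eta=\frac{(1,1,-1,-1)}2\otimes\frac{(1,1,-1,-1)}2\otimes\chi,\qquad \chi=|(12)_0(34)_0\rangle\,|1,J_z\rangle .\tag{5}
$$

Both are normalized and have $J=1$. In $\xi$, quarks 123 form a color-singlet octet baryon containing the scalar diquark (12). In $\eta$, both (12) and (34) are scalar diquarks.

Antisymmetrizing $\xi$ gives 12 distinct terms. We denote them by $(ij;l)$, where $ij$ is the diquark and $l$ is the quark attached to the heavy pair. The signature of the permutation is included in each term. Antisymmetrizing $\eta$ gives three terms, which are mutually orthogonal in flavor.

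Up to relabeling and conjugation, the contributing bra-ket pairs fall into the ten classes of Table I. From now on, $g_{ij}$, $g_i$, $x_{ij}$ and $y_i$ denote the matrix elements of $g_{ij}$, $g_i$, $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ and $\boldsymbol\sigma_i\cdot\boldsymbol S$, each divided by the overlap.

**Table I.** Classes of matrix elements. The weight $w$ is the number of pairs times the overlap, with the normalization factors of Eq. (8). A dot marks an entry whose color factor vanishes.

| Class | Bra, ket | Number | Overlap | $w$ | $x_{12},x_{13},x_{14},x_{23},x_{24},x_{34}$ | $y_1,y_2,y_3,y_4$ |
|---|---|---|---|---|---|---|
| D1 | (12;4), (12;4) | 12 | 1 | 2/3 | −3, 0, ·, 0, ·, · | ·, ·, ·, −5/3 |
| D2 | (13;4), (12;4) | 24 | 1/4 | 1/3 | −3, −3, ·, 3, ·, · | ·, ·, ·, −5/3 |
| X1 | (12;3), (12;4) | 12 | −1/27 | −2/81 | −3, 0, 0, 0, 0, −7 | 0, 0, 1, 1 |
| X2 | (12;3), (13;4) | 24 | −1/108 | −1/81 | −3, −3, 7, 3, −7, −7 | −1, 1, 1, 1 |
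| X2′ | (14;3), (12;4) | 24 | −1/108 | −1/81 | −3, 7, −3, −7, 3, −7 | −1, 1, 1, 1 |
| X3 | (14;3), (13;4) | 24 | 5/36 | 15/81 | 5/3, −3, −3, −5/3, −5/3, 3 | 5/3, 1, −5/3, −5/3 |
| X4 | (24;3), (13;4) | 24 | 4/27 | 16/81 | 1/2, −3, −1/2, −1/2, −3, 1/2 | 1, 1, −1, −1 |
| P1 | $\eta$, (12;4) | 12 | $2/\sqrt{27}$ | $4\sqrt2/9$ | −3, 0, 0, 0, 0, −3 | 0, 0, 1, −1 |
| P2 | $\eta$, (13;4) | 24 | $1/\sqrt{108}$ | $2\sqrt2/9$ | −3, −3, 3, 3, −3, −3 | −1, 1, 1, −1 |
| P3 | $\eta$, $\eta$ | 3 | 1 | 1 | −3, 0, 0, 0, 0, −3 | 0, 0, 0, 0 |

The color factors follow from Eq. (4) and from $g_{ij}=\frac18-\frac38P^c_{ij}$, where $P^c_{ij}$ exchanges the colors.

| Classes | Light pairs | $g_1,g_2,g_3,g_4$ |
|---|---|---|
| D | $g_{12}=g_{13}=g_{23}=1/2$, others 0 | 0, 0, 0, 1 |
| X | $g_{34}=-1$, others 1/2 | −1/2, −1/2, 1, 1 |
| P1, P2 | $g_{14}=g_{24}=-1/4$, others 1/2 | 1/4, 1/4, −1/2, 1 |
| P3 | $g_{12}=g_{34}=1/2$, others 1/8 | 1/4, 1/4, 1/4, 1/4 |

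For the spin entries, let $|\alpha\rangle$ and $|\beta\rangle$ run over the three ways of pairing four spins into two singlets. With the signatures included, distinct pairings have overlap $-1/2$. On their span, $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=1-4|\alpha\rangle\langle\alpha|$, where $\alpha$ is the pairing that contains $ij$.

Averaging over $J_z$ replaces $S_aS_b$ by $\frac23\delta_{ab}$ and $S_aS_bS_c$ by $\frac i3\epsilon_{abc}$. Take a bra with pairing $\beta$ and attached quark $l$, and a ket with pairing $\alpha$ and attached quark 4. For any scalar operator $O$ of the light spins,

$$
\langle O\rangle=\langle\beta|\tfrac23O+\tfrac19\sigma_l^aO\sigma_4^a|\alpha\rangle,
$$

$$
\langle\boldsymbol\sigma_k\cdot\boldsymbol S\rangle=\langle\beta|-\tfrac29(\boldsymbol\sigma_l+\boldsymbol\sigma_4)\cdot\boldsymbol\sigma_k+\tfrac i{18}\epsilon_{abc}\sigma_l^a\sigma_k^b\sigma_4^c|\alpha\rangle .\tag{6}
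$$

These give the D and X classes. In P1 and P2, $x_{ij}$ is the ratio for the two pairings alone, and $y_k=-x_{k4}/3$ with $x_{44}=3$.

As a check, take a fully symmetric spatial function. The D and X classes then give $\sum\tilde\lambda_i\cdot\tilde\lambda_j\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=136/9$ in the light sector. This equals $\frac23\cdot16+\frac13\cdot\frac{40}3$, the known eigenvalues for light spin 0 and 1 [3,4,7] weighted by their probabilities in $\xi$.

## III. Variational calculation

Let $G_k$ be the normalized Gaussian proportional to $\exp(-q_k/100)$, with lengths in GeV$^{-1}$. With $q_0=2(r_{12}^2+r_{13}^2+r_{23}^2)+r_1^2+r_2^2+r_3^2$, we choose

$$
q_1=q_0+5r_4^2,\qquad q_2=q_0+9r_{12}^2+7r_4^2,\qquad q_3=q_0+18r_4^2,
$$

$$
q_4=\sum_{i<j}r_{ij}^2+5(r_{12}^2+r_{34}^2)+2\sum_ir_i^2 .\tag{7}
$$

The matrices of these four quadratic forms have determinants 245, 1225, 882 and 3072. Define

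$$
\Phi_k=\frac1{\sqrt{18}}\sum_{12\ \rm terms}\mathrm{sgn}(\pi)\,\pi(G_k\xi)\quad(k=1,2,3),\qquad
\Phi_4=\frac1{\sqrt3}\sum_{3\ \rm terms}\mathrm{sgn}(\pi)\,\pi(G_4\eta).\tag{8}
$$

The trial function is

$$
\Psi=\varphi(R)\,\big(\Phi_1+\Phi_2+0.6\,\Phi_3+0.5\,\Phi_4\big),\qquad \varphi\propto\gamma_{1.2}+0.55\,\gamma_{0.3},\tag{9}
$$

where $\gamma_\tau$ is the normalized Gaussian proportional to $\exp(-R^2/4\tau)$. It is a color singlet with $L=0$ and $J^P=1^+$, and it obeys the Pauli principle exactly.

The first three terms describe two correlated baryons that exchange light quarks. The last one lets the fourth light quark join a second diquark.

### Gaussian integrals

For a Gaussian distribution of variance $s$ per Cartesian component, the mean of $v$ is

$$
U(s)=0.263781\sqrt s-0.404448/\sqrt s .
$$

The means of the coefficient of $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ in the bracket of Eq. (1) are

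$$
W_{qq}=\frac{7.05401}{(4.55930+2s)^{3/2}},\quad W_{qb}=\frac{0.425103}{(3.44673+2s)^{3/2}},\quad W_{bb}=\frac{0.025618}{(1.32175+2s)^{3/2}} .
$$

The density $\varphi^2$ is a mixture of three Gaussians. Their variances are $\tau=1.2,\ 0.48,\ 0.3$ and their probabilities are $0.47856,\ 0.37667,\ 0.14476$. The product $\gamma_{\tau_1}\gamma_{\tau_2}$ has energy

$$
\frac{3}{2M(\tau_1+\tau_2)}+\frac{U(\tau)+W_{bb}(\tau)}2 .
$$

The three values are $81.2$, $-5.5$ and $186.1$ MeV, so the internal energy of the pair is

$$
E_{bb}=63.8\ \text{MeV}.\tag{10}
$$

Now take a class of Table I. Let $A$ and $B$ be the $4\times4$ matrices of the permuted forms (7) in the ket and the bra, and put $\Gamma=(A+B)^{-1}$. The variances of $\boldsymbol r_i$ and $\boldsymbol r_{ij}$ are

$$
s_i=50\,\Gamma_{ii},\qquad s_{ij}=50(\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}).
$$

The light-heavy distance has variance $s_i+\tau/4$. We first replace $\tau/4$ by 0.2, and bound the resulting error in Sec. IV.

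The class then contributes $n$ to the overlap and $n(T+V_E+V_M)$ to the energy of the light quarks, where

$$
n=w\left[\frac{16\sqrt{\det A\,\det B}}{\det(A+B)}\right]^{3/2},\qquad
T=\frac{3\,\mathrm{tr}(A\Gamma B)}{100\,m}+\frac{3\sum_{ij}(A\Gamma B)_{ij}}{200\,M},
$$

$$
V_E=\sum_{i<j}g_{ij}U(s_{ij})+\sum_ig_iU(s_i+0.2),
$$

$$
V_M=\sum_{i<j}g_{ij}x_{ij}W_{qq}(s_{ij})+\sum_ig_iy_iW_{qb}(s_i+0.2).\tag{11}
$$

We also need the energy $e_\infty$ for a static, pointlike antitriplet. It is $T+V_E+V_M$ without the $1/M$ term, the $W_{qb}$ terms and the shift 0.2.

All the entries are listed in Table II. They were evaluated by hand from Eq. (11).

As an example, consider the exchange part of $\langle\Phi_1|H|\Phi_1\rangle$.

- The matrix $A+B$ has diagonal entries 10, entry $-4$ for the pair 12, entry 0 for the pair 34, and $-2$ elsewhere.
- The variances are $s_{12}=7.143$, $s_{13}=8.831$, $s_{34}=10$, $s_1=7.468$ and $s_3=5.909$. The others follow by symmetry.
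- The trace and the sum in $T$ are 8.691 and 3.2.
- Summing the five X classes, of total weight 1/3, gives

$$
V_M=\tfrac56W_{qq}(s_{12})-\tfrac{14}3W_{qq}(s_{13})-3W_{qq}(s_{34})-\tfrac43W_{qb}(s_1+0.2)-\tfrac{10}3W_{qb}(s_3+0.2).
$$

**Table II.** All matrix elements, with energies in MeV. Classes with the same $A$ and $B$ are merged: their $n$ are added, and their energies are averaged with the weights $w$.

| Bra, ket | Classes | $\det(A+B)$ | $n$ | $T$ | $V_E$ | $V_M$ | $e_\infty$ |
|---|---|---|---|---|---|---|---|
| 1, 1 | D | 3920 | 1 | 963.9 | 1254.6 | −143.1 | 2062.5 |
| 1, 1 | X | 6160 | 0.16921 | 836.9 | 1258.5 | −446.1 | 1654.4 |
| 1, 3 | D | 9016 | 0.74926 | 1102.5 | 974.4 | −159.5 | 1902.7 |
| 1, 3 | X | 15624 | 0.10948 | 933.7 | 1011.4 | −575.2 | 1378.0 |
| 3, 3 | D | 14112 | 1 | 1601.6 | 842.1 | −170.9 | 2240.3 |
| 3, 3 | X | 39284 | 0.07177 | 1041.1 | 832.6 | −832.5 | 1051.8 |
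| 1, 2 | D | 10752 | 0.73608 | 1192.2 | 966.7 | −314.4 | 1831.2 |
| 1, 2 | X1, X2′ | 17408 | −0.01323 | 1054.9 | 991.6 | 167.2 | 2172.2 |
| 1, 2 | X2, X3, X4 | 19640 | 0.11043 | 978.1 | 972.6 | −625.9 | 1328.6 |
| 3, 2 | D | 22400 | 0.63975 | 1400.6 | 727.6 | −330.0 | 1780.2 |
| 3, 2 | X1, X2′ | 44032 | −0.00860 | 1154.9 | 755.6 | 403.0 | 2246.7 |
| 3, 2 | X2, X3, X4 | 44860 | 0.08361 | 1156.7 | 808.9 | −733.2 | 1238.2 |
| 2, 2 | D1 | 19600 | 0.66667 | 1919.1 | 818.8 | −442.0 | 2281.5 |
| 2, 2 | D2 | 26404 | 0.21319 | 1526.4 | 695.7 | −431.9 | 1775.8 |
| 2, 2 | X1 | 33600 | −0.01100 | 1756.1 | 845.2 | 99.8 | 2655.7 |
| 2, 2 | X2, X2′ | 49872 | −0.00608 | 1294.9 | 730.6 | 260.8 | 2237.0 |
| 2, 2 | X3 | 53508 | 0.04106 | 1260.8 | 805.2 | −1110.4 | 970.0 |
| 2, 2 | X4 | 58692 | 0.03812 | 1164.7 | 731.3 | −674.0 | 1219.5 |
| 4, 1 | P1, P2 | 21873 | 0.47663 | 1159.6 | 1004.3 | −424.9 | 1725.4 |
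| 4, 3 | P1, P2 | 47886 | 0.38456 | 1336.5 | 766.0 | −457.0 | 1625.4 |
| 4, 2 | P1 | 46125 | 0.34696 | 1675.4 | 814.4 | −578.3 | 1896.4 |
| 4, 2 | P2 | 54225 | 0.13610 | 1487.3 | 761.4 | −603.9 | 1631.0 |
| 4, 4 | P3 | 49152 | 1 | 1916.2 | 888.9 | −595.5 | 2182.9 |

The conventions can be tested on the baryons. The internal three-quark factors of Eq. (9) give $M_N\le1000.3$ MeV. The $qbb$ factors, with $\boldsymbol\sigma_4\cdot\boldsymbol S=-2$, give $M_{\Xi_{bb}}\le10198.7$ MeV. Each lies above the published value by at most 5 MeV.

## IV. Results and discussion

### The doubly-bottom dibaryon

Table II gives the overlap matrix $\mathcal N$ and the light-quark energy matrix $\mathcal H$ in the basis $\Phi_1,\dots,\Phi_4$. Writing $\mathcal K=\mathcal H-1910\,\mathcal N$, in MeV,

$$
\mathcal N=\begin{pmatrix}1.1692&0.8333&0.8587&0.4766\\0.8333&0.9419&0.7148&0.4831\\0.8587&0.7148&1.0718&0.3846\\0.4766&0.4831&0.3846&1\end{pmatrix},
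$$

$$
\mathcal K=\begin{pmatrix}121.3&-116.8&-53.6&-81.5\\-116.8&155.3&-131.6&-35.6\\-53.6&-131.6&300.4&-101.7\\-81.5&-35.6&-101.7&299.7\end{pmatrix}.
$$

For $c=(1,1,0.6,0.5)$, one finds $c^T\mathcal Nc=7.492$ and $c^T\mathcal Kc=-174.4$ MeV. Hence

$$
E_{\rm light}=1886.7\ \text{MeV}.\tag{12}
$$

We now bound the error made by setting $\tau/4=0.2$. The deviation $\delta=\tau/4-0.2$ satisfies $|\langle\delta\rangle|<0.0004$ and $\langle\delta^2\rangle<0.0095$. Every light-heavy variance exceeds 1.46, and $|y_i|\le5/3$ in every row of Table II. In this range the function $f=U+y_iW_{qb}$ obeys $|f'|<0.25$ and $|f''|<0.18$.

The sum of $|c_kc_l\,n|\sum_i|g_i|$ over all matrix elements, divided by $c^T\mathcal Nc$, is less than 1.39. Taylor's theorem therefore bounds the error by

$$
1.39\,(0.25\times0.0004+0.09\times0.0095)\ \text{GeV}<1.4\ \text{MeV}.
$$

The rest masses and the constant contribute $4m+2M-3\Lambda=9217.7$ MeV. Adding Eqs. (10) and (12) gives 11168.2 MeV. With the error bound included, the variational principle yields

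$$
\boxed{M(qqqqbb;\ \mathbf 3_F,\ J^P=1^+)<11170\ \text{MeV}.}\tag{13}
$$

This bound uses no external numerical input. It lies 20 MeV below the published threshold, and 15 MeV below the lowest value allowed by Eq. (2). The dibaryon is therefore stable. The triplet consists of $uudsbb$, $uddsbb$ and $udssbb$.

### The pentaquark

A static antiquark has the same color couplings as the heavy pair. The last column of Table II, with the same $c$, gives $c^T\mathcal Kc=-276.6$ MeV. Omitting rest masses and constants,

$$
E(qqqq\bar Q)\le1873.1\ \text{MeV}.\tag{14}
$$

In the same convention, Eq. (2) gives $E_N=M_N-3m+\frac32\Lambda>1296.1$ MeV.

Let $\epsilon$ be the ground-state energy of the static meson. We split its Hamiltonian into two solvable parts,

$$
\frac{p^2}{2m}+v=\left(\frac{p^2}{6m}-\frac\kappa r\right)+\left(\frac{p^2}{3m}+\lambda r\right).
$$

The sum of their ground-state energies is a lower bound:

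$$
\epsilon\ge-\tfrac32m\kappa^2+2.3381\left(\frac{\lambda^2}{3m}\right)^{1/3}>596.2\ \text{MeV}.\tag{15}
$$

The threshold $E_N+\epsilon$ thus exceeds 1892.3 MeV, and **the static pentaquark is bound by at least 19 MeV**. The light spin is conserved in this limit, so at least one of the components with light spin 0 or 1 satisfies Eq. (14). Either can couple with the antiquark to $J^P=1/2^-$.

### Very heavy quarks

Let $M\to\infty$, with the heavy quarks either identical or distinct but of equal mass. The CM terms that involve them tend to zero in operator norm.

Let $e_M$ be the ground-state energy of $h_M=\boldsymbol p_R^2/M+v(R)/2$. Let $e_C=-M\kappa^2/16$ and $\langle R\rangle_C=O(1/M)$ refer to the ground state of its Coulomb part. The variational principle, applied to each of the two Hamiltonians, gives

$$
e_C+\tfrac\lambda2\langle R\rangle\le e_M\le e_C+\tfrac\lambda2\langle R\rangle_C .
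$$

Hence $e_M\to-\infty$, and the ground state of $h_M$ has $\langle R\rangle=O(1/M)$.

Use this ground state as $\varphi$ in Eq. (9). After averaging over the light-quark Gaussians, the light-heavy potential is a Lipschitz function of $\boldsymbol R$. It follows that

$$
E(qqqqQQ)\le e_M+1873.1\ \text{MeV}+o(1).
$$

In the baryon $(qQQ)$, drop the positive recoil term. At fixed $\boldsymbol R$, the spin-independent Hamiltonian of the light quark is then the average of two translated static-meson Hamiltonians. Therefore

$$
E(qQQ)\ge e_M+\epsilon-o(1).
$$

The energy of $(qqQ)$ is bounded below uniformly in $M$, so the channel $(qqQ)+(qqQ)$ lies higher at large $M$. Comparing the two bounds, **the dibaryon is stable for all sufficiently large $M$**, and its binding energy is asymptotically at least 19 MeV.

### Origin of the binding

The mass can be followed step by step with the entries of Table II.

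| Terms retained | Mass (MeV) |
|---|---|
| $\Phi_1,\Phi_2,\Phi_3$, direct terms only | 11257 |
| $\Phi_1,\Phi_2,\Phi_3$, antisymmetrized | 11180 |
| Full wave function (9) | 11168 |
| $N\Xi_{bb}$ threshold | 11190 |

Quark exchange lowers the energy by 77 MeV. Of this, 47 MeV comes from the CM term and 30 MeV from the kinetic and CE terms. In this wave function, the spin-dependent and spin-independent parts act in the same direction.

The second line is already below threshold. It contains only antisymmetrized products of color singlets, with no dipole polarization of the clusters. The binding is thus not produced by the unphysical long-range van der Waals force of color-additive models [19].

The calculation also shows how such a state can be missed. The compact function $\Phi_4$ alone lies about 290 MeV above threshold. A two-baryon function needs both the complete exchange terms and accurate clusters, since a single symmetric Gaussian overestimates the nucleon mass by about 60 MeV.

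## V. Summary and outlook

In the SU(3)$_F$ limit of a standard quark model, $(qqqqbb)$ has a stable $J^P=1^+$ flavor triplet. The dibaryon is also stable for all sufficiently heavy quarks, and the static pentaquark of Refs. [3,4] is bound. The two negative conclusions of Ref. [1] therefore do not hold for simple quark models in general.

The energies obtained here are variational upper bounds, so a larger basis can only lower them. The comparison with the thresholds rests on the published baryon masses, through Eq. (2).

We have not settled the particular parameter set of Ref. [1], nor the doubly-charmed case, where the $\Lambda_c\Lambda_c$ and $N\Xi_{cc}$ thresholds are close. The binding survives small flavor breaking by continuity, but we make no claim at the physical strange mass, and there is no conflict with Ref. [7].

The next quantity to determine is the value of $m_s-m$ at which the state unbinds. Lattice QCD with three degenerate light quarks could test the predicted attraction in the flavor-triplet $N\Xi_{bb}$ channel.

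## References

[1] J. Vijande, A. Valcarce, J.-M. Richard and P. Sorba, Phys. Rev. D **94**, 034038 (2016), arXiv:1608.03982.

[2] M. J. Savage and M. B. Wise, Phys. Lett. B **248**, 177 (1990).

[3] C. Gignoux, B. Silvestre-Brac and J.-M. Richard, Phys. Lett. B **193**, 323 (1987).

[4] H. J. Lipkin, Phys. Lett. B **195**, 484 (1987).

[5] C. Semay and B. Silvestre-Brac, Z. Phys. C **61**, 271 (1994).

[6] J.-M. Richard, A. Valcarce and J. Vijande, Phys. Rev. Lett. **124**, 212001 (2020), arXiv:2005.06894.

[7] J.-M. Richard, A. Valcarce and J. Vijande, *Pentaquarks with anticharm or beauty revisited*, arXiv:1901.03578.

[8] D. Wang, Y. Qiao, B. Lan and X.-L. Li, arXiv:2612.02043.

[9] J. Leandri and B. Silvestre-Brac, Phys. Rev. D **51**, 3628 (1995); *Doubly charmed dibaryon states*, arXiv:2209.10440.

[10] Z. Xia *et al.*, *Search for doubly-heavy dibaryons in the quark-delocalization color-screening model*, arXiv:2105.14723.

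[11] X.-H. Zhang, G.-H. Luo and J. Zhu, arXiv:2612.05367.

[12] M. Oka and K. Yazaki, Phys. Lett. B **90**, 41 (1980); M. Oka, K. Shimizu and K. Yazaki, Phys. Lett. B **130**, 365 (1983).

[13] S. Fleck, C. Gignoux, J.-M. Richard and B. Silvestre-Brac, Phys. Lett. B **220**, 616 (1989); S. Takeuchi, S. Nussinov and K. Kubodera, Phys. Lett. B **318**, 1 (1993).

[14] I. W. Stewart, M. E. Wessling and M. B. Wise, Phys. Lett. B **590**, 185 (2004).

[15] B. Silvestre-Brac, Few-Body Syst. **20**, 1 (1996).

[16] Y. Ma, L. Meng, Y.-K. Chen and S.-L. Zhu, arXiv:2211.09021.

[17] C. Albertus, E. Hernández, J. Nieves and J. M. Verde-Velasco, arXiv:hep-ph/0610030, Table III.

[18] C. Albertus, J. E. Amaro, E. Hernández and J. Nieves, Nucl. Phys. A **740**, 333 (2004).

[19] O. W. Greenberg and H. J. Lipkin, Nucl. Phys. A **370**, 349 (1981).
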